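\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\keywords{Torelli problem, Albanese morphism, adjoint forms, generic vanishing, families of varieties.}
\subjclass[2020]{14C34, 14D07, 14J40, 14K12.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\mC}{\mathbb{C}}
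\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Vel}{Vel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title[Twisted adjoint forms and the Torelli problem]{Twisted adjoint forms and the Torelli problem for varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth families of projective $n$-folds of maximal Albanese dimension along which the periods of the holomorphic $n$-forms are constant. We prove that the Albanese image does not move. Hence the fibers are birational if the Albanese morphism has degree $1$, which removes the hypothesis on quadrics from a theorem of Rizzi and Zucconi. For fibers of general type with Albanese morphism of degree $d$, we find exactly the pairs $(n,d)$ for which the fibers must be birational. The exceptions are the pairs where $d$ is divisible by the square of a prime less than $n$, and the pairs $(p,p^2)$ with $p$ prime. In all other cases the local period map of a canonically polarized manifold is finite.
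\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An endomorphism of a vector bundle on a connected projective manifold has constant eigenvalues, even if the bundle is defined only outside a subset of codimension two. We apply this remark on the Picard variety of a fiber of a family of irregular varieties. The endomorphisms come from the adjoint construction of \cite{CP} and \cite{PZ}. Their eigenvalues give the velocity at which the fiber moves in its Albanese variety.

\subsection{General theory}

A \emph{family} is a proper holomorphic submersion $\pi\colon\sX\to B$ onto a connected complex manifold, whose fibers $X_b$ are connected projective manifolds of dimension $n\geq1$. We say that it has \emph{constant $j$-forms} if the subspace $H^{j,0}(X_b)\subset H^j(X_b,\mC)$ is locally constant. Equivalently, the Kodaira--Spencer classes annihilate $H^0(X_b,\Omega^j_{X_b})$. A variety has \emph{maximal Albanese dimension} if its Albanese morphism is generically finite onto its image. The degree of this morphism onto its image is the \emph{Albanese degree}.

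Rizzi and Zucconi \cite{RZ1} say that a family satisfies \emph{extremal liftability conditions} if all holomorphic $1$-forms and $n$-forms on the fibers extend to $\sX$. Such a family has constant $1$-forms and $n$-forms. Their main result, \cite[Theorem C]{RZ1}, is that its fibers are birational if they have Albanese degree $1$ and no adjoint quadric contains their canonical image. Adjoint quadrics are certain quadrics of rank at most $2n+3$, and their absence allows one to apply the Volumetric Theorem \cite[Theorem 1.5.3]{PZ}.

We show that neither the condition on quadrics nor the condition on $1$-forms is needed, and we determine which Albanese degrees can be allowed. The first step is that liftability passes to twisted forms. We write $\hA=\mathrm{Pic}^0(A)$, and we do not distinguish a line bundle on $A$ from its pull-backs.

\begin{thml}
Let $\sX\subset\mP^N\times\Delta$ be a family over a disc with constant $n$-forms. Let $a\colon\sX\to A$ be a holomorphic map to an abelian variety which is generically finite on each fiber. Then the Kodaira--Spencer class of $X_t$ annihilates $H^0(X_t,\omega_{X_t}\otimes P)$ for all $t$ and all torsion points $P$ outside a proper Zariski closed subset of $\hA$.
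\end{thml}

See Theorem \ref{twisting}. The adjoint forms of the twisted sections define endomorphisms of a vector bundle on an open subset of $\hA$. Studying them we prove:

\begin{thml}
Let $\pi\colon\sX\to B$ be a family of varieties of maximal Albanese dimension with constant $n$-forms. Then it has constant $j$-forms for every $j$, the Albanese degree is constant, and any two Albanese images correspond under an isomorphism of the Albanese varieties. In particular, if the Albanese degree is $1$, the fibers are birational.
\end{thml}

See Proposition \ref{lower} and Theorem \ref{images}. For higher degrees the answer depends on the arithmetic of the degree.

\begin{defn}
A pair of positive integers $(n,d)$ is \emph{exceptional} if $p^2$ divides $d$ for some prime $p<n$, or if $n$ is prime and $d=n^2$.
\end{defn}

Our main result is the following.

\begin{thml}
The following conditions on $(n,d)$ are equivalent.
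\begin{itemize}
\item[(i)] Every family with constant $n$-forms, whose fibers are $n$-folds of general type and maximal Albanese dimension with Albanese degree $d$, has birational fibers.
\item[(ii)] The pair $(n,d)$ is not exceptional.
\end{itemize}
For each exceptional pair there is a counterexample to {\rm(i)} which satisfies extremal liftability conditions.
\end{thml}

See Theorem \ref{main} and Proposition \ref{examples}. Thus (i) holds in all dimensions exactly when $d$ is squarefree. Theorem \ref{main} also shows that the fibers are birational, whatever $d$ is, if the connected stabilizer of the Albanese image is trivial or simple. This covers all cases where the Albanese image is of general type or the Albanese variety is simple. For surfaces, birationality can fail only if $d=4$ and the Albanese variety is a non-simple abelian surface.

\subsection{Torelli-type problems}

For a manifold $X$ with ample canonical bundle, the period map of $n$-forms on the Kuranishi space may have fibers of positive dimension; see \cite{BC}. Theorem C implies that this map is finite if $X$ has maximal Albanese dimension and $(n,d)$ is not exceptional; see Corollary \ref{finite}. One cannot replace ``finite'' by ``injective'' or ``immersive'', as hyperelliptic curves of genus at least $3$ show \cite{OS}.

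The earlier results in this direction that we know of need further hypotheses. After \cite{PZ} and \cite{RZ1}, Cesarano, Rizzi and Zucconi \cite{CRZ} treated families of Albanese degree $1$ for which an infinitesimal invariant vanishes and a multiplication map on canonical forms is injective. They applied this to divisors of type $(d_1,\dots,d_a)$, $d_i\leq2$, in a general abelian variety. The criterion of \cite{RZ2} requires the Kodaira--Spencer class to be supported on a suitable divisor. Infinitesimal Torelli theorems are known for sufficiently positive hypersurfaces and abelian covers \cite{Gre}, \cite{Pa}, with an effective bound for hypersurfaces in simple abelian varieties in \cite{Bl}.

Several ideas below come from elsewhere. Generic rank one twists were used to study the monodromy of families of subvarieties of an abelian variety by Lawrence and Sawin \cite{LS} and in \cite{JKLM}. Lemma \ref{regular} is an equivariant form of arguments of Ein and Lazarsfeld \cite{EL} and of Chen and Jiang \cite{CJ}. Square factors of the Albanese degree already occur in the study of varieties of general type with $\chi(\omega)=0$, by Debarre, Jiang and Lahoz \cite{DJL}; see also \cite{CDJ}. Our counterexamples are obtained by slicing varieties of the kind constructed in \cite{EL} and \cite{DJL}.

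\section{Liftability of twisted forms}

\subsection{Forms of lower degree}

A tangent vector $\xi$ to the base of a family acts on $\bigoplus H^{i,j}(X)$, where $X$ is the corresponding fiber, through its Kodaira--Spencer class. This action is a derivation of bidegree $(-1,1)$, induced by the Gauss--Manin connection.

\begin{lem}\label{pointwise}
Let $X$ be a fiber of maximal Albanese dimension of a projective family. If $\xi\cdot H^{n,0}(X)=0$, then $\xi\cdot H^{j,0}(X)=0$ and $\xi\cdot H^{n,j}(X)=0$ for all $j$.
\end{lem}

\begin{proof}
A relatively ample class $h$ gives a flat family of polarizations of the Albanese varieties. Let $\theta$ be its pull-back to the fibers. Then $\xi\cdot\theta=0$, and on $X$ the class $\theta$ lies in the span of $H^{1,0}\wedge H^{0,1}$. For $\alpha\in H^{j,0}$, the class $\theta^{n-j}\alpha$ lies in the span of $H^{n,0}\wedge H^{0,n-j}$, which $\xi$ annihilates. So $\theta^{n-j}(\xi\cdot\alpha)=0$.

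The kernel $\mathbb K$ of $\theta^{n-j}$ on $H^j$ is a subvariation of a polarizable variation of Hodge structure, so it has a complement $\mathbb K'$. Since $\theta$ is represented by a semipositive form which is generically positive, $\int_X\alpha\wedge\bar\alpha\wedge\theta^{n-j}\neq0$ for $\alpha\neq0$. Hence $\mathbb K^{j,0}=0$ and $H^{j,0}\subset\mathbb K'$. Thus $\xi\cdot\alpha$ lies in both $\mathbb K$ and $\mathbb K'$, and it vanishes. The second assertion follows from $H^{n,j}=h^jH^{n-j,0}$.
\end{proof}

\begin{prop}\label{lower}
Let $\pi\colon\sX\to B$ be a family of varieties of maximal Albanese dimension with constant $n$-forms. Then it has constant $j$-forms for all $j$. Locally over $B$ it is projective, and there is a holomorphic map $a\colon\sX\to A$ to a fixed abelian variety which restricts to an Albanese morphism on each fiber.
\end{prop}

\begin{proof}
Let $B'\subset B$ be a polydisc. For each integral class which is ample on some fiber over $B'$, consider the analytic subset where it has type $(1,1)$. These countably many subsets cover $B'$, so one of them is $B'$. The corresponding class comes from a line bundle on $\pi^{-1}(B')$, which is relatively ample over a nonempty open set.

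So $\pi$ is locally projective over a dense open subset of $B$. There, by Lemma \ref{pointwise}, the subspaces $H^{j,0}$ are locally constant, and so is $F^1H^2=(H^{2,0})^\perp$. By continuity the same holds on $B$. An ample class on any fiber therefore stays of type $(1,1)$, and $\pi$ is locally projective. Since $H^{1,0}$ is constant, the relative Albanese variety is locally a product, and a local section of $\pi$ gives $a$.
\end{proof}

\subsection{The Twisting Theorem}

We use the following facts. In (H1) and (H2), $\beta$ is the first Chern form, for the Hodge metric, of the top Hodge bundle $F$ of a polarized rational variation of Hodge structure on a manifold $T$.

\begin{itemize}
\item[(H1)] The form $\beta$ is semipositive, and $\beta(\xi,\bar\xi)=0$ if and only if $\xi\cdot F=0$ \cite{Gri}.
\item[(H2)] Let $T$ be the complement of a simple normal crossing divisor in a projective manifold $\bar T$, and assume that the local monodromies are unipotent. The integral over $T$ of a product of $\dim T$ such forms is the intersection number of the first Chern classes of the canonical extensions of the corresponding bundles; see \cite[Corollary 5.23]{CKS} and \cite[Theorem 5.20]{Ko3}. (Products involving several variations reduce to powers of one form by taking tensor products.)
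\item[(H3)] Let $\bar f\colon\bar\sU\to\bar T$ be a morphism of projective manifolds, smooth of relative dimension $n$ over such a $T$, with unipotent local monodromies. Then $R^i\bar f_*\omega_{\bar\sU/\bar T}$ is locally free, and it is the canonical extension of the bundle with fibers $H^{n,i}$ \cite[Theorem 2.6]{Ko2}.
\item[(GV)] Let $Z$ be a projective manifold with a generically finite morphism to $A$. The locus $\{P\in\hA: H^i(Z,\omega_Z\otimes P)\neq0\}$ is a finite union of torsion translates of abelian subvarieties of codimension at least $i$; see \cite{GL1}, \cite{GL2}, \cite{Si}, \cite{Ha}.
\end{itemize}

The leaves along which $H^{n,0}$ is constant are not known a priori to be algebraic. For this reason we compare intersection numbers on the Zariski closure of the disc, and not degrees on a curve.

\begin{thm}[Twisting Theorem]\label{twisting}
Let $\sX\subset\mP^N\times\Delta$ be a family with constant $n$-forms, and let $a\colon\sX\to A$ be generically finite on each fiber. There is a proper Zariski closed subset $\Sigma\subset\hA$ such that $\partial/\partial t$ annihilates $H^0(X_t,\omega_{X_t}\otimes P)$ for every $t$ and every torsion point $P\notin\Sigma$.
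\end{thm}

\begin{proof}
Each component of a locus in (GV), for $Z=X_0$ and $i>0$, generates a proper closed subgroup of $\hA$. Let $\Sigma$ be the union of these subgroups. Fix a torsion point $P\notin\Sigma$. No generator $Q$ of the group $\langle P\rangle$ lies in $\Sigma$.

The family defines a holomorphic map $\gamma$ from $\Delta$ to the Hilbert scheme of smooth subvarieties of $A\times\mP^N$. Let $S$ be the Zariski closure of the image, and $f\colon\sU\to S$ the universal family. The variety $S$ is irreducible. The fibers of $f$ are generically finite over $A$, since this is a cohomological condition. Let $\sU'\to\sU$ be the cyclic \'etale cover defined by $P$. The Hodge numbers of the eigenspaces in the cohomology of its fibers are constant. So
\begin{equation}\label{vanish}
H^i(X_s,\omega_{X_s}\otimes Q)=0\qquad(i>0,\ s\in S)
\end{equation}
for all generators $Q$.

On the smooth locus of $S$, consider the algebraic map of vector bundles $T_S\to\Hom(H^{n,0},H^{n-1,1})$. Let $\nu$ be its generic rank and $S^0$ the open set where the rank is $\nu$. The set $\gamma^{-1}(S^0)$ is dense in $\Delta$. By continuity it suffices to take $s\in S^0$ and a nonzero $\xi\in T_sS$ with $\xi\cdot H^{n,0}=0$, and to prove $\xi\cdot H^0(X_s,\omega_{X_s}\otimes P)=0$.

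Choose a smooth connected locally closed subvariety $T\subset S^0$ of dimension $\nu+1$ through $s$, whose tangent space meets the kernel of the above map exactly in $\mC\xi$. After a finite \'etale cover of $T$, the monodromy on the integral cohomology of the fibers of $\sU'$ is trivial modulo $3$. Then the local monodromies on a simple normal crossing compactification $\bar T$, being quasi-unipotent, are unipotent. Choose a smooth projective compactification $\bar f\colon\bar\sU\to\bar T$ of $\sU_T$ on which the morphism to $A$ extends. Put
\[
F_i=R^i\bar f_*\omega_{\bar\sU/\bar T},\qquad
F_P=\bigoplus_Q\bar f_*(\omega_{\bar\sU/\bar T}\otimes Q),
\]
where $Q$ runs over the $m$ generators of $\langle P\rangle$.

Apply (H3) to the \'etale cover of $\bar\sU$ defined by $P$. It shows that the $F_i$ and $F_P$ are canonical extensions of top Hodge bundles of rational variations. It also shows that the sheaves $R^i\bar f_*(\omega_{\bar\sU/\bar T}\otimes Q)$ are locally free, so by (\ref{vanish}) they vanish for $i>0$. Since $Q$ is a torsion line bundle on $\bar\sU$, the Grothendieck--Riemann--Roch theorem gives
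\[
c_1(F_P)=m\sum_i(-1)^ic_1(F_i)\quad\text{in }H^2(\bar T,\mQ).
\]
Let $\beta_P$ and $\beta_i$ be the Chern forms on $T$. Multiplying by $c_1(F_0)^\nu$ and using (H2), we get
\[
\int_T\beta_P\wedge\beta_0^\nu=m\sum_i(-1)^i\int_T\beta_i\wedge\beta_0^\nu .
\]

At each point of $T$ some nonzero tangent vector annihilates $H^{n,0}$, because $\dim T>\nu$. By Lemma \ref{pointwise} and (H1), this vector is in the kernel of every $\beta_i$. So all the integrands on the right vanish. The semipositive form $\beta_P\wedge\beta_0^\nu$ therefore vanishes identically. At $s$ the form $\beta_0$ has rank $\nu$ and kernel $\mC\xi$, so $\beta_P(\xi,\bar\xi)=0$. We conclude by (H1).
\end{proof}

\section{The twisted adjoint theory}

\subsection{Derivations and branch divisors}\label{setup}

Let $k$ be the field of convergent Puiseux series in $t$, with the derivation $\partial=d/dt$. It is algebraically closed and abstractly isomorphic to $\mC$, so algebraic statements about complex varieties hold over $k$. A projective family over a disc gives a smooth projective variety over $k$. Conversely, finitely many varieties and morphisms over $k$ spread out over a small disc $\Delta'$ near the origin.

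For a smooth $k$-variety $Z$ of dimension $n$, let $\sE_Z$ be the quotient of $\Omega^1_{Z/\mC}$ by the relations $df=(\partial f)\,dt$, $f\in k$. The exterior derivative descends to $\bigwedge^\bullet\sE_Z$. We have exact sequences
\begin{gather*}
0\to\sO_Z\,dt\to\sE_Z\to\Omega^1_{Z/k}\to0,\\
0\to dt\wedge\Omega^{n-1}_{Z/k}\to{\textstyle\bigwedge^n}\sE_Z\to\omega_Z\to0,
\end{gather*}
whose extension class is the Kodaira--Spencer class. Moreover $\bigwedge^{n+1}\sE_Z=dt\wedge\omega_Z$.

Throughout this section $A$ is a complex abelian variety, $X$ is a smooth projective $k$-variety of dimension $n$, and $a\colon X\to A_k$ is generically finite of degree $d$ onto its image $Y$. We consider the condition
\begin{itemize}
\item[(L)] for a Zariski dense set of $P\in\hA(\mC)$, every section of $\omega_X\otimes P$ lifts to a section of $\bigwedge^n\sE_X\otimes P$.
\end{itemize}
By Theorem \ref{twisting}, (L) holds if $X$ spreads out to a family with constant $n$-forms.

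Fix a basis $\eta_1,\dots,\eta_q$ of $H^0(A,\Omega^1_A)$ and the dual vector fields $v_1,\dots,v_q$. Let $\partial_0$ be the derivation of $\sO_{A_k}$ which extends $\partial$ and kills the functions defined over $\mC$. We use the same symbol on $\hA_k$. For $c\in k^q=\mathrm{Lie}(A_k)$ put $\partial_c=\partial_0+\sum c_iv_i$.

\begin{defn}
The set of \emph{velocities} of a subvariety $D\subset A_k$ is
\[
\Vel(D)=\{c\in k^q:\partial_c\sI_D\subset\sI_D\}.
\]
\end{defn}

Let $\St(D)$ be the identity component of the group of translations preserving $D$. Then $\Vel(D)$ is empty or a coset of $\mathrm{Lie}\,\St(D)$. We put $K=\St(Y)$.

Let $G$ be the group of the Galois closure of $k(X)/k(Y)$, and let $H\subset G$ be the subgroup fixing $k(X)$. The group $G$ acts faithfully on the set $\Xi=G/H$, which has $d$ elements. Choose a smooth projective model $Z$ of the Galois closure, with an action of $G$ and a morphism to $X$.

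For a prime divisor $D\subset Y$, let $N_D$ be the subgroup of $G$ generated by the inertia groups of the prime divisors $R\subset Z$ which map onto $D$. It is a normal subgroup. We call $D$ a \emph{branch divisor} if $N_D\neq1$. For a representation $\rho$ of $G$, let $\sB(\rho)$ be the set of those $D$ for which $N_D$ acts nontrivially on $\rho$.

\begin{defn}
A set $J$ of branch divisors is \emph{spanning} if the group $K\cap\bigcap_{D\in J}\St(D)$ is finite. It is \emph{consistent} if $\Vel(Y)\cap\bigcap_{D\in J}\Vel(D)\neq\emptyset$.
\end{defn}

We need a local formula. Let $R$ map onto $D$, let $D'$ be its image in the normalization $Y^\nu$, and let $e$ be the order of its inertia group. Let $y$ be a uniformizer of $\sO_{Y^\nu,D'}$, and $\Lambda$ the strict henselization of this ring. The strict henselization of $\sO_{Z,R}$ is $\Lambda[x]$ with $x^e=y$, and the inertia group multiplies $x$ by the $e$-th roots of unity. A derivation $\delta$ of $\sO_{Y^\nu,D'}$ extends uniquely to $\Lambda$ and to the fraction field of $\Lambda[x]$, and
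\begin{equation}\label{local}
\delta(x^mu)=x^m\Big(\frac me\,\frac{\delta y}{y}\,u+\delta u\Big)\qquad(m\in\mZ,\ u\in\Lambda).
\end{equation}

\begin{lem}\label{integrate}
\begin{itemize}
\item[(i)] If a prime divisor $D\subset Y$ lies in the singular locus of $Y$, then $\Vel(Y)\subset\Vel(D)$.
\item[(ii)] If $\Vel(Y)\neq\emptyset$, the varieties $Y_t$, for $t$ in a small disc $\Delta'$, are translates of one another.
\item[(iii)] If the set of all branch divisors is consistent, the varieties $X_t$, for $t$ in a small disc $\Delta'$, are birational.
\item[(iv)] If $X$ is of general type, the set of all branch divisors is spanning.
\end{itemize}
\end{lem}

\begin{proof}
A derivation of a noetherian domain containing $\mQ$ preserves its integral closure \cite{Se}. If it preserves an ideal, it also preserves the minimal primes of that ideal. For $c\in\Vel(Y)$, the derivation $\delta=\partial_c$ therefore preserves $\sO_Y$ and $\sO_{Y^\nu}$, hence the conductor and its minimal primes. This gives (i).

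After spreading out, $\partial_c$ is the vector field $\partial/\partial t+c(t)$ on $A\times\Delta'$. Its flow consists of translations and preserves the family of the $Y_t$. This gives (ii).

Let $X'$ be the normalization of $Y$ in $k(X)$. Suppose that a derivation $\delta$ of $\sO_Y$ preserves the ideal of every branch divisor. For each $R$ as above we have $e=1$ or $\delta y\in(y)$. In both cases $\delta$ preserves $\sO_{Z,R}$, by (\ref{local}). So $\delta$ is regular in codimension one on the normal variety $X'$, and it is a derivation of $\sO_{X'}$.

In case (iii) we obtain a holomorphic vector field lifting $\partial/\partial t$ on a complex space which is proper over $\Delta'$, with fibers $X'_t$. Its flow (see \cite{Ka}) identifies nearby fibers, and $X'_t$ is birational to $X_t$. If (iv) failed, a nonzero invariant vector field on $A_k$ would be tangent to $Y$ and to all branch divisors. It would give a nonzero vector field on $X'$, whose automorphism group is finite.
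\end{proof}

\subsection{Adjoint operators}

For an irreducible representation $\rho$ of $G$, a subscript $\rho$ denotes the isotypic component. An open subset of $\hA_k$ is \emph{big} if its complement has codimension at least $2$.

\begin{lem}\label{regular}
Assume that $\sB(\rho)$ is spanning. Then $H^0(Z,\omega_Z\otimes P)_\rho\neq0$ for all $P\in\hA_k$, and $H^0(Z,\Omega^{n-1}_Z\otimes P)_\rho=0$ for $P$ in a big open set.
\end{lem}

\begin{proof}
We claim that for $i>0$ the locus where $H^i(Z,\omega_Z\otimes P)_\rho\neq0$ has codimension greater than $i$. Otherwise, by (GV), it has a component $P_0+\mathrm{Pic}^0(A_k/K')$, where $P_0$ is torsion and $K'$ is an abelian subvariety of dimension $i$.

Let $f\colon Z\to A_k/K'$ be the induced map. The sheaves $R^jf_*(\omega_Z\otimes P_0)$ have no higher cohomology after a general twist \cite[Corollary 4.2]{Ha}, and they are torsion free on $f(Z)$ \cite[Theorem 2.1]{Ko1}. The Leray spectral sequence and the first property give $R^if_*(\omega_Z\otimes P_0)_\rho\neq0$. The second property then gives
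\[
H^i(F,\omega_F\otimes P_0)_\rho\neq0
\]
for a general, possibly disconnected, fiber $F$ of $Z\to f(Z)$. As $F$ is generically finite over a translate of $K'$, we have $\dim F=i$ and $K'\subset K$.

Since $\sB(\rho)$ is spanning, some $D\in\sB(\rho)$ is not invariant under $K'$. This $D$ dominates $f(Z)$. Choose $R$ over $D$ and an element $g$ of its inertia group with $\rho(g)\neq1$. The divisor $R$ maps onto the Stein factorization of $f$, so $g$ has a fixed point on every component of $F$. At such a point it acts trivially on the fiber of $P_0$. A section of a torsion line bundle on a connected projective manifold is determined by its value at one point. So $g$ acts trivially on $H^0(F,P_0^{-1})$, and by duality on $H^i(F,\omega_F\otimes P_0)$. This contradiction proves the claim.

By the Grauert--Riemenschneider theorem, the claim says that the direct image $(a_*\omega_Z)_\rho$ on $A_k$ is M-regular. It is nonzero, since $k(Z)$ is the regular representation of $G$ over $k(Y)$. An M-regular sheaf is continuously globally generated \cite[Proposition 2.13]{PP}. Hence it has a nonzero section after twisting by a dense set of $P$, and so by every $P$. Finally, by Hodge symmetry and Serre duality, $H^0(Z,\Omega^{n-1}_Z\otimes P)_\rho$ has the same dimension as $H^1(Z,\omega_Z\otimes P)_\rho$.
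\end{proof}

For the rest of this section assume that (L) holds, that $\rho^H\neq0$, and that $\sB(\rho)$ is spanning. Let $\sP$ be the Poincar\'e bundle, $U$ the big open set of Lemma \ref{regular}, and $\mathrm{pr}\colon Z\times U\to U$ the projection. The sheaf
\[
\sH=\mathrm{pr}_*(\omega_Z\otimes\sP)_\rho
\]
is nonzero and torsion free. Shrinking $U$ to a smaller big open set, we assume that it is locally free.

\begin{lem}\label{lift}
Every local section $s$ of $\sH$ has a unique lifting $\tilde s$ to $\mathrm{pr}_*(\bigwedge^n\sE_Z\otimes\sP)_\rho$.
\end{lem}

\begin{proof}
Compute $R\,\mathrm{pr}_*(\Omega^{n-1}_Z\otimes\sP)_\rho$ locally by a complex of vector bundles $C^0\to C^1\to C^2\to\cdots$ compatible with base change. The first map is injective on each fiber. So the direct image of degree $0$ vanishes, which gives uniqueness. The direct image of degree $1$ is a subsheaf of the vector bundle $C^1/C^0$, so it is torsion free. It is therefore enough to show that the connecting map from $\sH$ to it vanishes generically.

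Let $P$ be as in (L). The liftable sections of $\omega_Z\otimes P$ form a $G$-submodule. It contains $H^0(Z,\omega_Z\otimes P)^H=H^0(X,\omega_X\otimes P)$, since liftings can be pulled back from $X$. As $\rho^H\neq0$, it contains the whole $\rho$-isotypic component. These $P$ are dense in $\hA_k$, so we conclude by generic base change.
\end{proof}

\begin{defn}
The \emph{adjoint operators} are the endomorphisms $\Phi_1,\dots,\Phi_q$ of $\sH$ defined by
\[
\eta_i\wedge\tilde s=dt\wedge\Phi_i(s).
\]
\end{defn}

If $s$ is a product of $n$ untwisted $1$-forms and $\tilde s$ is the product of their liftings, the same formula gives the adjoint form of \cite{PZ} and \cite{RZ1}.

We can also differentiate $\tilde s$. Cover $\hA$ by affine open sets $U_\alpha$ defined over $\mC$. On $A\times U_\alpha$ the bundle $\sP$ has a connection $\mathsf d_\alpha$ in the direction of $A$. On overlaps, $\mathsf d_\alpha-\mathsf d_\beta=\sum_i\epsilon^i_{\alpha\beta}\eta_i$. The classes $\epsilon^1,\dots,\epsilon^q$ of these cocycles form a basis of $H^1(\hA,\sO_{\hA})$, because $\sum\eta_i\otimes\epsilon^i$ is the component of the Atiyah class of $\sP$ which gives the duality of $A$ and $\hA$. Define $\nabla_\alpha$ on $\sH$ over $U\cap U_{\alpha,k}$ by
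\[
\mathsf d_\alpha\tilde s=dt\wedge\nabla_\alpha s.
\]
The operators $\Phi_i$ and $\nabla_\alpha$ commute with $G$. For a local function $f$ on $\hA_k$ we have
\begin{equation}\label{cocycle}
\nabla_\alpha(fs)=(\partial_0f)s+f\nabla_\alpha s,\qquad
\nabla_\alpha-\nabla_\beta=\sum_i\epsilon^i_{\alpha\beta}\Phi_i .
\end{equation}

\begin{prop}\label{eigen}
On a big open set there is a nonzero subbundle $\sH_1\subset\sH$, preserved by $G$, the $\Phi_i$ and the $\nabla_\alpha$, with the following property. For some $c\in k^q$, every sufficiently long product of the operators $\Psi_i=\Phi_i-c_i$ vanishes on $\sH_1$.
\end{prop}

\begin{proof}
We work modulo subsets of codimension $2$. Regular functions on a big open set are constant, and $H^1(\hA_k,\sO)$ injects into $H^1(U,\sO)$ for every big $U$. Fix a polarization. Modulo codimension $2$, the slope semistable sheaves of a given slope form an abelian category of finite length; see \cite[Section 1.6]{HL}.

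Let $\sG$ be a stable subsheaf of $\sH$ of maximal slope. Let $\sH_1$ be the largest subobject of the maximal destabilizing subsheaf all of whose composition factors are isomorphic to $\sG$. Then $\Hom(\sG,\sH/\sH_1)=0$, and so $\Hom(\sH_1,\sH/\sH_1)=0$. Hence $\sH_1$ is preserved by all endomorphisms of $\sH$, in particular by $G$ and the $\Phi_i$. By (\ref{cocycle}), the maps $\sH_1\to\sH/\sH_1$ induced by the $\nabla_\alpha$ are $\sO$-linear and agree on overlaps. So they vanish too.

Any vector bundle $\sV$ on a big open set carries local operators satisfying the Leibniz rule in (\ref{cocycle}). Their differences define a class $\kappa(\sV)\in H^1(\mathcal End\,\sV)$, independent of the choices. We have $\tr\kappa(\sV)=\kappa(\det\sV)$, and $\kappa$ is additive on line bundles. Put $\kappa_0=\kappa(\det\sG)/\rk\sG$. We claim that
\begin{equation}\label{trace}
\tr(\Psi\,\kappa(\sH_1))=\tr(\Psi)\,\kappa_0
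\end{equation}
for every endomorphism $\Psi$ of $\sH_1$.

The characteristic polynomial of $\Psi$ is constant. By the Jordan decomposition we may thus assume that $\Psi$ is nilpotent or idempotent. If it is nilpotent, choose local operators preserving the filtration by the kernels of its powers. Then both sides of (\ref{trace}) vanish. If it is idempotent with image $\sV$, choose local operators preserving its image and kernel. The left side is then $\kappa(\det\sV)$. This equals $(\rk\sV)\kappa_0$, since all composition factors of $\sV$ are isomorphic to $\sG$. The claim follows.

By (\ref{cocycle}), the left side of (\ref{trace}) is $\sum_i\tr(\Psi\Phi_i)\epsilon^i$. Taking $\Psi=1$ shows that $\kappa_0=\sum c_i\epsilon^i$ for some $c\in k^q$. It follows that $\tr(\Psi(\Phi_i-c_i))=0$ for all $\Psi$ and $i$. So every element of the non-unital algebra generated by the $\Psi_i$ has trace zero, as do all its powers. This algebra consists of nilpotent endomorphisms, and Engel's theorem gives the assertion.
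\end{proof}

\subsection{An infinitesimal Torelli-type theorem}

\begin{thm}\label{key}
Assume {\rm(L)}. Let $\rho$ be an irreducible constituent of the permutation representation $\mC[\Xi]$. If $\sB(\rho)$ is spanning, then it is consistent.
\end{thm}

\begin{proof}
Take $\sH_1$ and $c$ as in Proposition \ref{eigen}, and a general point $P\in U_\alpha(\mC)$. Let $W\subset H^0(Z,\omega_Z\otimes P)_\rho$ be the fiber of $\sH_1$ at $P$. Since $\partial_0$ preserves the ideal of $P$, the operator $\nabla_\alpha$ induces an operator $\nabla$ on $W$. The $\Psi_i$ and $G$ also act on $W$.

For a local function $f$ on $A_k$ we have
\[
df=(\partial_cf)\,dt+\sum_i(v_if)(\eta_i-c_i\,dt).
\]
Pulling back to $Z$ we obtain, for $s\in W$,
\begin{equation}\label{wedge}
df\wedge\tilde s=dt\wedge\Big((\partial_cf)\,s+\sum_i(v_if)\,\Psi_is\Big).
\end{equation}
There is a nonzero $s$ killed by all the $\Psi_i$. For this $s$ and $f\in\sI_Y$, equation (\ref{wedge}) says that $\partial_cf$ vanishes on $Y$. So $c\in\Vel(Y)$. Let $\delta$ be the derivation of $\sO_Y$ induced by $\partial_c$, and also its extension to $k(Z)$.

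Let $D\in\sB(\rho)$. We must prove that $c\in\Vel(D)$. By Lemma \ref{integrate}(i) we may assume that $Y$ is smooth at the generic point of $D$. Choose local functions $y_1=y,y_2,\dots,y_n$ on $A_k$ which give \'etale coordinates on $Y$ at this point, with $y$ an equation of $D$. Choose a local frame $\sigma$ of $P$ on $A$, and put $\mathrm{vol}=dt\wedge dy_1\wedge\dots\wedge dy_n$. Write
\[
s=f_s\,dy_1\wedge\dots\wedge dy_n\otimes\sigma,\qquad
\tilde s=(\iota_w\mathrm{vol})\otimes\sigma,
\]
where $f_s\in k(Z)$ and $w$ is a rational section of $\sE_Z^\vee$. The map $s\mapsto f_s$ is injective and $G$-equivariant.

We have $w(t)=f_s$. Applying (\ref{wedge}) to the $y_j$ gives
\[
w=f_s\,\delta+\sum_if_{\Psi_is}\,w_i,\qquad
w_i=\sum_j(v_iy_j)\frac{\partial}{\partial y_j}.
\]
The $w_i$ are derivations of $\sO_{Y,D}$. Now $d(\iota_w\mathrm{vol})=\mathrm{div}(w)\,\mathrm{vol}$, and the connection form of $\mathsf d_\alpha$ in the frame $\sigma$ is regular along $D$. Therefore
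\begin{equation}\label{transport}
f_{\nabla s}=\delta f_s+\sum_iw_if_{\Psi_is}+h_0f_s+\sum_ih_if_{\Psi_is},
\end{equation}
with $h_0,\dots,h_q\in\sO_{Y,D}$.

Choose $R$ over $D$ whose inertia group has a generator $g$ with $\rho(g)\neq1$. Since $W$ is a nonzero sum of copies of $\rho$, the element $g$ has an eigenvalue $\zeta\neq1$ on $W$. The eigenspace $W_\zeta$ is preserved by $\nabla$ and the $\Psi_i$. For nonzero $s\in W_\zeta$ we have $f_s=x^{j}u$ in the notation of (\ref{local}), with $u\in\Lambda$ a unit and $e\nmid j$.

Let $m$ be the minimum of $\ord_Rf_s$ on the finite dimensional $k$-vector space $W_\zeta$. As long products of the $\Psi_i$ vanish, we can choose $s\in W_\zeta$ with
\[
\ord_Rf_s=m,\qquad\ord_Rf_{\Psi_is}>m\quad\text{for all }i.
\]
By (\ref{local}), every term of (\ref{transport}) other than $\delta f_s$ has order greater than $m-e$. If $\delta y$ were a unit, (\ref{local}) would give $\ord_R\delta f_s=m-e$, because $m\neq0$. Hence $\delta y\in(y)$, that is, $c\in\Vel(D)$.
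\end{proof}

\section{Families with birational fibers}

\subsection{Families with liftability conditions}

Consider a family of varieties of maximal Albanese dimension with constant $n$-forms. By Proposition \ref{lower}, any two points of $B$ are joined by a chain of discs over which we are in the situation of Theorem \ref{twisting}, with $a$ an Albanese morphism on each fiber. The next lemma allows us to argue over $k$.

\begin{lem}\label{propagate}
In the situation of Theorem \ref{twisting}, let $\Delta'\subset\Delta$ be a nonempty open set. If the images $Y_t$ are translates of one another for $t\in\Delta'$, then they are so for $t\in\Delta$. If the $X_t$ are birational for $t\in\Delta'$, then they are so for $t\in\Delta$.
\end{lem}

\begin{proof}
Fix $t_0\in\Delta'$. The set $\{(t,z):Y_t\subset Y_{t_0}+z\}$ is closed and analytic in $\Delta\times A$. Its projection to $\Delta$ is analytic and contains $\Delta'$, so it is $\Delta$. All the $Y_t$ are irreducible of dimension $n$, and the first assertion follows.

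Let $\gamma\colon\Delta\to S$ be as in the proof of Theorem \ref{twisting}. The set of $s\in S$ with $X_s$ birational to $X_{t_0}$ is a countable union of constructible sets, as one sees from the Chow varieties containing the graphs. Birationality specializes in smooth proper families \cite[Theorem 1]{KT}, so this set is a countable union of closed subvarieties. The preimage of one of them is uncountable, hence equal to $\Delta$.
\end{proof}

\begin{thm}\label{images}
Let $\pi\colon\sX\to B$ be a family of varieties of maximal Albanese dimension with constant $n$-forms. For all $b,b'\in B$ there is an isomorphism of varieties $\Alb(X_b)\to\Alb(X_{b'})$ identifying the Albanese images, and the Albanese degrees are equal. If this degree is $1$, the fibers are birational.
\end{thm}

\begin{proof}
We work over a disc as above, with the notation of Subsection \ref{setup}. We claim that $\Vel(Y)\neq\emptyset$. If $K=0$, this is Theorem \ref{key} for the trivial representation.

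In general $K$ is defined over $\mC$, by the rigidity of abelian subvarieties. If $Y/K$ is a point, then $Y=A_k$ and the claim is clear. Otherwise let $V$ be a resolution of $Y/K$, of dimension $m$. Let $\tilde X\to X$ be a smooth birational model which maps onto $V$, and spread out. The family $\tilde X_t$ has constant $m$-forms by Proposition \ref{lower}. The pull-back $H^m(V_t,\mC)\to H^m(\tilde X_t,\mC)$ is a flat injective morphism of Hodge structures. So the family $V_t$ has constant $m$-forms, and $V\to(A/K)_k$ satisfies (L). Since $\St(Y/K)=0$, the first case gives $\Vel(Y/K)\neq\emptyset$. Any lifting of a velocity of $Y/K$ is a velocity of $Y$, and the claim follows.

By Lemmas \ref{integrate}(ii) and \ref{propagate}, all the $Y_t$ are translates of one another. For an ample class $\theta$ on $A$, the number $\int_{X_t}a^*\theta^n$ is constant. It is the product of the Albanese degree and $\int_{Y_t}\theta^n$, so the degree is constant.
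\end{proof}

\subsection{Permutation groups}

To pass from the image to the covering, we must compare the velocities given by different representations. Let $G$ act faithfully and transitively on a set $\Xi$ with $d$ elements. We say that normal subgroups $N_1,\dots,N_m$ \emph{cover} if each irreducible constituent of $\mC[\Xi]$ is trivial on one of them. Equivalently, $\mC[\Xi]=\sum_i\mC[\Xi]^{N_i}$.

\begin{lem}\label{simple}
Let $M=M_0\times T_1\times\dots\times T_l$ be a finite group, with $M_0$ abelian and the $T_i$ nonabelian simple. Let $I\subset M$ be a subgroup containing no $T_i$, and let $\chi$ be a character of $M_0$ trivial on $I\cap M_0$. Then there are nontrivial irreducible representations $\tau_i$ of $T_i$ with $(\chi\otimes\tau_1\otimes\dots\otimes\tau_l)^I\neq0$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Suppose that the projection of $I$ to some $T_i$, say $T_l$, is a proper subgroup $I_l$. Put $M'=M_0\times T_1\times\dots\times T_{l-1}$ and $I'=I\cap M'$. By induction there is a representation $\sigma$ of $M'$ of the required form with $\sigma^{I'}\neq0$. The group $I/I'=I_l$ acts on $\sigma^{I'}$. Since $I_l\neq T_l$, the representation of $T_l$ induced from $(\sigma^{I'})^\vee$ has a nontrivial constituent $\tau_l$. Frobenius reciprocity gives $(\sigma\otimes\tau_l)^I\neq0$.

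Suppose instead that $I$ projects onto every $T_i$. By Scott's lemma \cite{Sc}, its image $\bar I$ in $\prod T_i$ is a direct product of diagonal subgroups, indexed by a partition of the factors. So $\bar I$ is perfect, $[I,I]=\bar I$, and $I=(I\cap M_0)\times\bar I$. Each diagonal involves $u\geq2$ factors, all identified with one simple group.

For each diagonal choose nontrivial irreducible representations $\tau_1,\dots,\tau_{u-1}$. Their tensor product has a nontrivial constituent, because $\dim\tau_1>1$ and the invariants of $\tau_1\otimes\sigma$ have dimension at most $\dim\sigma/\dim\tau_1$ for any $\sigma$. Take for $\tau_u$ the dual of this constituent.
\end{proof}

\begin{prop}\label{cover}
Suppose that nontrivial normal subgroups $N_1,\dots,N_m$ of $G$ cover.
\begin{itemize}
\item[(i)] There is a prime $p<m$ such that $p^2$ divides $d$.
\item[(ii)] If the least such prime is $p=m-1$, then the orbits of $N_1\cdots N_m$ have $p^2$ elements, and they are also the orbits of $N_iN_j$ for any $i\neq j$.
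\end{itemize}
\end{prop}

\begin{proof}
Choose minimal normal subgroups $M_i\subset N_i$ of $G$. They still cover, and we discard repetitions. Distinct minimal normal subgroups commute. Fix $z\in\Xi$; no $M_i$ fixes $z$. Let $M_0$ be the product of the abelian $M_i$. In each nonabelian $M_i$ choose a simple factor $T_i$ which does not fix $z$. Put $M=M_0\times\prod T_i$, and let $I$ be the stabilizer of $z$ in $M$.

Restricting functions to the orbit $M/I$, we see that each irreducible representation of $M$ with a nonzero $I$-fixed vector is trivial on some $T_i$ or on some abelian $M_i$. Put $Q=M_0/(I\cap M_0)$. By Lemma \ref{simple}, each character of $Q$ is trivial on the image $Q_i$ of some abelian $M_i$.

The order of $Q$ is the size of an orbit of the normal subgroup $M_0$, so it divides $d$. Each $Q_i$ is a nontrivial elementary abelian group, and the $Q_i$ generate $Q$. Characters can be chosen independently on the Sylow subgroups of $Q$. So for some prime $p$, the dual of the Sylow $p$-subgroup is the union of the annihilators of the $Q_i$ which it contains. These are proper subspaces of a vector space over $\mF_p$. A vector space which is such a union has dimension at least $2$, and at least $p+1$ subspaces are needed. This proves (i).

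In case (ii) exactly $p+1$ subspaces occur. So all the $M_i$ are distinct abelian $p$-groups. Counting points shows that $p+1$ proper subspaces can cover only if they are the hyperplanes through a subspace of codimension $2$. As the $Q_i$ generate $Q$, we get $Q\cong\mF_p^2$, and the $Q_i$ are its $p+1$ lines. Thus the orbits of $M_0$ have $p^2$ elements and are the orbits of $M_iM_j$ for $i\neq j$.

It remains to show that $N_i$ and $M_i$ have the same orbits. Let $U_i$ be the $G$-module of $M_i$-invariant functions whose sum over each $M_0$-orbit is zero. It has no nonzero $M_j$-invariants for $j\neq i$. Since the $N_j$ cover, $N_i$ acts trivially on $U_i$. The functions in $U_i$ separate the $M_i$-orbits, so $N_i$ preserves each of them.
\end{proof}

\subsection{The theorem}

By Theorem \ref{images}, the numbers $d$ and $r$ in the next statement do not depend on the fiber.

\begin{thm}\label{main}
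Let $\pi\colon\sX\to B$ be a family of $n$-folds of general type and maximal Albanese dimension, with constant $n$-forms. Let $d$ be the Albanese degree, and let $r$ be the number of simple factors, counted with multiplicity, of the connected stabilizer of the Albanese image. Suppose that the fibers are not all birational. Then:
\begin{itemize}
\item[(i)] there is a prime $p\leq r$ such that $p^2$ divides $d$;
\item[(ii)] if $d$ is not divisible by the square of any prime less than $n$, then $n$ is prime, $d=n^2$, and the Albanese variety is isogenous to a product of $n$ elliptic curves.
\end{itemize}
In particular $(n,d)$ is exceptional.
\end{thm}

\begin{proof}
Choose a disc over which the fibers are not all birational, and use the notation of Subsection \ref{setup}. By Lemmas \ref{integrate} and \ref{propagate}, the set of all branch divisors is spanning and inconsistent. By the proof of Theorem \ref{images}, $\Vel(Y)\neq\emptyset$. We make two observations.

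First, \emph{if $J$ is spanning and inconsistent, the groups $N_D$, $D\in J$, cover.} Otherwise some constituent $\rho$ of $\mC[\Xi]$ would have $J\subset\sB(\rho)$. Then $\sB(\rho)$ would be spanning and inconsistent, against Theorem \ref{key}.

Second, \emph{a spanning set $J$ can be made inconsistent by adding at most one divisor.} Indeed, if $J$ is consistent, then $Y$ and the members of $J$ have exactly one common velocity $c$. Some branch divisor does not have velocity $c$, and we add it.

There is a spanning set with at most $r$ elements: choose divisors one at a time so that the number of simple factors of the common stabilizer drops at each step. By the two observations, at most $r+1$ of the groups $N_D$ cover. Proposition \ref{cover}(i) gives (i).

Assume the hypothesis of (ii). Since $p\leq r\leq\dim K\leq n$, we have $p=r=n$. So $Y$ is a translate of $K$. It generates $A_k$, hence $Y=A_k$, and $A$ is isogenous to a product of $n$ elliptic curves. By Proposition \ref{cover}(i), a spanning inconsistent set has at least $n+1$ elements. By the second observation, a spanning set has at least $n$ elements.

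Each branch divisor $D$ belongs to a spanning set with at most $1+\dim\St(D)\leq n$ elements. Such a set must have exactly $n$ elements, and it must be consistent. Therefore $\dim\St(D)=n-1$ and $\Vel(D)\neq\emptyset$. So $\Vel(D)$ is an affine hyperplane $\{\ell_D=0\}$ in $k^n$.

The affine functions $\ell_D$ have no common zero, and their linear parts span the dual of $k^n$. Hence they span the $(n+1)$-dimensional space of all affine functions. Call a set $J$ of branch divisors a \emph{basis} if the $\ell_D$, $D\in J$, form a basis of this space. A basis is spanning and inconsistent. By Proposition \ref{cover}(ii), the orbits of $\prod_{D\in J}N_D$ partition $\Xi$ into blocks of $n^2$ elements, and any two members of $J$ determine this partition.

Any two bases are connected by exchanges of one element at a time, and each exchange retains $n\geq2$ elements. So the partition does not depend on $J$. Every branch divisor belongs to a basis. Therefore the group $N$ generated by all the $N_D$ has orbits with $n^2$ elements.

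The field $k(Z)^{HN}\subset k(X)$ has degree $d/n^2$ over $k(A_k)$ and is unramified in codimension one. By purity it is the function field of a connected \'etale cover of $A_k$, which is an abelian variety through which $a$ factors. Since $a$ is an Albanese morphism on the fibers, this cover is trivial. Thus $d=n^2$.
\end{proof}

\begin{cor}\label{finite}
Let $X$ be a projective manifold of dimension $n$ with ample canonical bundle and maximal Albanese dimension. Let $d$ and $r$ be as above. Assume that $(n,d)$ is not exceptional, or that $r\leq1$. Then the period map $b\mapsto H^{n,0}(X_b)$ on the Kuranishi space of $X$ is finite near the base point.
\end{cor}

\begin{proof}
It suffices to show that the base point is isolated in its fiber. Otherwise there is a nonconstant map from a disc to this fiber, passing through the base point. After shrinking the disc, the induced family has constant $n$-forms, and its fibers have ample canonical bundle and maximal Albanese dimension. By Theorem \ref{main} the fibers are birational, hence isomorphic. By the Fischer--Grauert theorem the family is locally trivial. The Kuranishi family is universal because $H^0(X,T_X)=0$, so the map is constant, a contradiction.
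\end{proof}

\subsection{Examples}

The following proposition completes the proof of Theorem C.

\begin{prop}\label{examples}
Let $(n,d)$ be exceptional. There is a family over a curve of $n$-folds of general type and maximal Albanese dimension, with Albanese degree $d$, such that all holomorphic forms on the fibers extend to the total space and each fiber is birational to only countably many others.
\end{prop}

\begin{proof}
Write $d=p^2m$ with $p$ prime, where either $p<n$, or $p=n$ and $m=1$. Let $E$ be an elliptic curve and $\tau\in E$ a point of order $m$. Let $C\to E$ be the pull-back of a ramified $\mZ/p$-cover of $E/\langle\tau\rangle$, and let $\beta\subset E$ be its branch set. Then $\tau$ acts on $C$, commuting with the covering group.

The group $\Gamma=\mF_p^{p+1}$, with basis $e_0,\dots,e_p$, acts on $C^{p+1}$. Let $\Gamma\to G=\mF_p^2$ send the $e_i$ to generators of the $p+1$ lines of $G$, and let $\Gamma_0$ be its kernel. For $t\in E$ put
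\[
A_t=\{x\in E^{p+1}:x_0+\dots+x_p=t\},
\]
and let $Z_t\subset C^{p+1}$ be its preimage. The automorphism $\tau'=(\tau,-\tau,0,\dots,0)$ preserves $A_t$ and $Z_t$.

Let $\sX$ be a resolution of $C^{p+1}/\Gamma_0$, equivariant for $G$ and $\tau'$. We restrict $t$ to a Zariski open set over which $Z_t$ is smooth and the fiber $X_t$ of $\sX\to E$ is a resolution of $Z_t/\Gamma_0$. The cover $Z_t\to A_t$ has inertia group $\langle e_i\rangle$ along $\{x_i\in\beta\}$. These groups generate $\Gamma$, so $Z_t$ is connected. The map $X_t\to A_t$ is birationally a $G$-cover with ample branch divisor
\[
D_t=\bigcup_{i=0}^p\{x_i\in\beta\}.
\]
The ramification divisor of $X_t\to A_t$ is a canonical divisor, and its support contains the preimage of $D_t$. So $X_t$ is of general type.

\smallskip\noindent\emph{Holomorphic forms.} The holomorphic forms on $X_t$ are the $\Gamma_0$-invariant forms on $Z_t$. Decompose them under $G$. Every character $\chi$ of $G$ is trivial on the image of some $e_i$. So a $\chi$-eigenform descends to $Z_t/\langle e_i\rangle$, which is identified with $C^p$ by forgetting the $i$-th coordinate. Pulling back from $C^p$ extends the form to a $\Gamma_0$-invariant form on $C^{p+1}$, hence to a form on $\sX$.

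A nontrivial $\chi$ is nontrivial on the other $p\geq2$ basis vectors. By the K\"unneth formula it has no eigenforms of degree $1$. Thus $\Alb(X_t)\to A_t$ is an isogeny. It is an isomorphism, because $G$ is generated by inertia groups. So $X_t$ has Albanese degree $p^2$. For $n=p$ this is our family.

\smallskip\noindent\emph{Higher dimension.} For $n>p$, take a curve $C''$ of genus $2$ and a $\mZ/m$-cover $C'\to C''$ which is totally ramified at some point (the identity if $m=1$). Put
\[
M_t=\big((X_t\times C')/(\mZ/m)\big)\times(C'')^{n-p-1},
\]
where $\mZ/m$ acts on $X_t$ through $\tau'$. The action is free, so $M_t$ is smooth and of general type. Its holomorphic forms extend to the total space, by averaging.

The map $M_t\to A_t/\langle\tau'\rangle\times(C'')^{n-p}$ has degree $p^2m$ and induces an isomorphism on $H^1(\,\cdot\,,\mQ)$. It is surjective on fundamental groups. To see this, restrict it to the image of $X_t\times\{z\}$, where $z\in C'$ is totally ramified, and to the image of a curve $\{x\}\times C'$. Hence the target is the Albanese image, and the Albanese degree is $d$.

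\smallskip\noindent\emph{Variation.} A birational map between the fibers over $t$ and $t'$ induces an isomorphism of Albanese images preserving the branch divisors. For $n>p$ it also preserves the fibration in abelian varieties. In all cases it gives an isomorphism of pairs
\[
(A_{t'},D_{t'})/\langle\tau'\rangle\cong(A_t,D_t)/\langle\tau'\rangle .
\]
Identify $A_t$ with $E^p$ by the coordinates $x_1,\dots,x_p$. The above isomorphism becomes an affine automorphism of $E^p/\langle\tau'\rangle$, and its linear part lies in a countable group. It sends the image of a chosen point of $\beta^p$ to one of the finitely many points of multiplicity $p$ of $D_t/\langle\tau'\rangle$. So for fixed $t$ only countably many automorphisms occur. Each of them determines $D_{t'}$, hence $t'-\beta$, hence $t'$ up to finitely many choices.
\end{proof}

\begin{rmk}
For $p=2$ and $m=1$, the quotient $C^3/\Gamma_0$ is the threefold of Ein and Lazarsfeld \cite{EL}. Here $\Gamma_0$ acts freely on $Z_t$, so $X_t$ is a smooth bidouble cover of $E\times E$ with ample canonical bundle. If $C$ has genus $2$, then $q=2$, $p_g=4$ and $K_{X_t}^2=24$. The whole Hodge structure of these surfaces is constant while their moduli vary. So the exception $(2,4)$ remains even if one requires a finite Albanese morphism and uses all the periods.
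\end{rmk}

\begin{thebibliography}{JKLM}

\bibitem[BC]{BC} I. Bauer, F. Catanese, \emph{Symmetry and variation of Hodge structures}, Asian J. Math. 8 (2004), 363--390.

\bibitem[Bl]{Bl} P. Blo\ss, \emph{The infinitesimal Torelli theorem for hypersurfaces in abelian varieties}, arXiv:1911.08311.

\bibitem[CKS]{CKS} E. Cattani, A. Kaplan, W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986), 457--535.

\bibitem[CRZ]{CRZ} L. Cesarano, L. Rizzi, F. Zucconi, \emph{On birationally trivial families and adjoint quadrics}, arXiv:1903.06307.

\bibitem[CDJ]{CDJ} J. A. Chen, O. Debarre, Z. Jiang, \emph{Varieties with vanishing holomorphic Euler characteristic}, J. Reine Angew. Math. 691 (2014), 203--227.

\bibitem[CJ]{CJ} J. A. Chen, Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018), 225--253.

\bibitem[CP]{CP} A. Collino, G. P. Pirola, \emph{The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995), 59--88.

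\bibitem[DJL]{DJL} O. Debarre, Z. Jiang, M. Lahoz, \emph{Rational cohomology tori}, with an appendix by W. Sawin, Geom. Topol. 21 (2017), 1095--1130.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem[Gre]{Gre} M. Green, \emph{The period map for hypersurface sections of high degree of an arbitrary variety}, Compositio Math. 55 (1985), 135--156.

\bibitem[GL1]{GL1} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987), 389--407.

\bibitem[GL2]{GL2} M. Green, R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.

\bibitem[Gri]{Gri} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

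\bibitem[Ha]{Ha} C. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[JKLM]{JKLM} A. Javanpeykar, T. Kr\"amer, C. Lehn, M. Maculan, \emph{The monodromy of families of subvarieties on abelian varieties}, arXiv:2210.05166.

\bibitem[Ka]{Ka} W. Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. 160 (1965), 72--92.

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986), 11--42.

\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. 124 (1986), 171--202.

\bibitem[Ko3]{Ko3} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 361--398.

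\bibitem[KT]{KT} M. Kontsevich, Yu. Tschinkel, \emph{Specialization of birational types}, Invent. Math. 217 (2019), 415--432.

\bibitem[LS]{LS} B. Lawrence, W. Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.

\bibitem[OS]{OS} F. Oort, J. Steenbrink, \emph{The local Torelli problem for algebraic curves}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem[Pa]{Pa} R. Pardini, \emph{On the period map for abelian covers of projective varieties}, arXiv:alg-geom/9606002.

\bibitem[PP]{PP} G. Pareschi, M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003), 285--302.

\bibitem[PZ]{PZ} G. P. Pirola, F. Zucconi, \emph{Variations of the Albanese morphisms}, J. Algebraic Geom. 12 (2003), 535--572.

\bibitem[RZ1]{RZ1} L. Rizzi, F. Zucconi, \emph{Differential forms and quadrics of the canonical image}, arXiv:1409.1826; Ann. Mat. Pura Appl. (2020).

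\bibitem[RZ2]{RZ2} L. Rizzi, F. Zucconi, \emph{On supported deformations and birational isotriviality}, arXiv:2506.07059.

\bibitem[Sc]{Sc} L. Scott, \emph{Representations in characteristic $p$}, Proc. Sympos. Pure Math. 37 (1980), 319--331.

\bibitem[Se]{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem[Si]{Si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 361--401.

\end{thebibliography}

\end{document}
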